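\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\II}{\mathscr{I}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\sub}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\title{Inverse hulls of arbitrary graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the inverse hull of any graph product of right cancellative
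monoids is an explicit Rees quotient of the graph product of the inverse
hulls of the components. This yields a normal form and a presentation. It
removes the left LCM hypothesis from a theorem of Fountain and Kambites, and
supplies relations that their presentation can lack in the presence of units.
Applied to any family of inverse monoids with zero, the same construction
gives an inverse monoid. We determine exactly when this is finitely presented,
both as a monoid and as an inverse monoid, and prove that it is $F^*$-inverse
if and only if its components are.
\end{abstract}

\maketitle

\section*{Introduction}

The graph product, which interpolates between the free and the direct product,
is due to Green \cite{green} for groups and was developed for monoids by Veloso
da Costa \cite{costa}. Fountain and Kambites \cite{fk} proved that it preserves
right cancellativity. They also proved that it preserves the class of
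\textit{left LCM monoids}, the right cancellative monoids in which any two
principal left ideals that meet do so in a principal left ideal. For left LCM
components they gave a presentation of the inverse hull of the graph product
\cite[Theorem~2.13]{fk}, modelled on that of the polycyclic monoids of Nivat
and Perrot \cite{np}.

The two preservation theorems have since been taken further by Yang and Gould,
who treat left abundant monoids in \cite{yg1} and left ideal Howson monoids in
\cite{yg2}. Inverse hulls without the LCM condition are important in the theory
of semigroup $C^*$-algebras, and for components which embed in groups, Li
\cite{li} has described the constructible ideals of a graph product, that is,
the idempotents of its inverse hull. We know of no earlier presentation of the
inverse hull itself beyond the LCM case. Our purpose is to give one for all
graphs and all right cancellative components.

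Section~\ref{sec:gp} collects facts about reduced expressions. In
Section~\ref{sec:pp} we define a Rees quotient of the graph product of any
family of monoids with zero, find a presentation for it, and show that it is
inverse when the components are. We adopt the name \textit{polygraph product}
from \cite{fk}. The main theorem, proved in Section~\ref{sec:ih}, is that the
inverse hull of a graph product is always the polygraph product of the inverse
hulls. This is new even for left LCM monoids when units are present: the
relations of \cite[Theorem~2.13]{fk} are incomplete already for the free product
of $\mathbb{N}$ with a group of order two, and we determine exactly when they
suffice.

In Section~\ref{sec:fp} we give necessary and sufficient conditions for a
polygraph product to be finitely presented, as a monoid and as an inverse
monoid. For instance, the inverse hull of $\mathbb{N}*\mathbb{Z}$ is finitely
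presented in neither sense. In the last section we show that each of the
properties of being $0$-bisimple, $E^*$-unitary, strongly $E^*$-unitary and
$F^*$-inverse holds in a polygraph product if and only if it holds in every
component. The $F^*$-inverse property was obtained in \cite{fk} when all the
components are bicyclic monoids with zero adjoined.

Background on inverse semigroups may be found in \cite{lawson}. Maps act on the
right, and references to \cite{fk} are to the arXiv version of March 2008.

\section{Graph products}\label{sec:gp}

Throughout, $\G$ is a simple graph with a non-empty, possibly infinite, vertex
set $V$. We write $\lk(v)$ for the set of vertices adjacent to $v$, and put
$\st(v)=\lk(v)\cup\{v\}$. A \textit{clique} is a finite, possibly empty, set $K$
of pairwise adjacent vertices. We put $\st(K)=\bigcap_{v\in K}\st(v)$, with
$\st(\emptyset)=V$.

The \textit{graph product} $M=\G_{v\in V}M_v$ of monoids $M_v$ is obtained from
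their free product by making $M_u$ and $M_v$ commute elementwise whenever $u$
and $v$ are adjacent. For $W\sub V$, let $M_W$ be the submonoid generated by the
$M_v$ with $v\in W$. Sending the other components to $1$ gives a retraction of
$M$ onto $M_W$.

An \textit{expression} is a word $x_1\circ\dots\circ x_n$ whose letters, called
\textit{syllables}, are non-identity elements of the components. It is
\textit{reduced} if between any two syllables with the same vertex $v$ there is
a syllable whose vertex is not adjacent to $v$. A \textit{shuffle} interchanges
two consecutive syllables with adjacent vertices. We rely on the following
normal form theorem \cite{green,costa}, in the form stated in
\cite[Theorem~1.1]{fk}.

\begin{thm}\label{green}
Each element of $M$ has a reduced expression, and this is unique up to shuffles.
\end{thm}

The \textit{length} $|x|$ of $x\in M$ is the number of syllables in a reduced
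expression. As in the theory of traces \cite{diekert}, we partially order these
syllables, regarded as occurrences. The order $\prec$ is the transitive closure
of the relation ``$p$ is to the left of $q$ and their vertices are not
adjacent'', and when $p\prec q$ we say that $p$ \textit{precedes} $q$ and $q$
\textit{follows} $p$. Shuffles preserve this order, and the reduced expressions
for $x$ correspond to its linear extensions. Incomparable syllables have
adjacent vertices. If $q$ covers a syllable with vertex $v$ then, since the
expression is reduced, the vertex of $q$ lies outside $\st(v)$.

Let $\In(x)$ and $\Fin(x)$ be the sets of vertices of the minimal and the maximal
syllables of $x$; these are the initial and final vertices of \cite{crisplaca}.
For elements $x,y$, possibly equal to $1$, we write $xy$ as $x\circ y$ to
indicate that the concatenation of their reduced expressions is reduced. The
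following standard consequences of Theorem~\ref{green}, and their duals, will be
used freely.

\begin{itemize}
\item[(A)] The concatenation of reduced expressions for $x$ and $y$ is reduced
if and only if $\Fin(x)\cap\In(y)=\emptyset$.
\item[(B)] If $K$ is a clique, then $M_K$ is the direct product of its
components, and every $x\in M$ is uniquely of the form $x'z$ with $z\in M_K$ and
$\Fin(x')\cap K=\emptyset$. When $K=\{v\}$ we call $z$ the \textit{final
$v$-component} of $x$ and denote it by $x[v]$.
\item[(C)] Right multiplication by $m\in M_v$ replaces $x[v]$ by $x[v]m$. Thus it
adjoins, alters or deletes at most one syllable, which is maximal, and leaves
the other syllables and their order unchanged. It does not change $x[u]$ for
$u\in\lk(v)$.
\end{itemize}

\begin{lem}\label{append}
Let $p_0\circ p_1\circ\dots\circ p_k$ be a reduced expression in which $p_0$ is
the least syllable and has vertex $v$. If $x[v]\neq1$, then
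$x\circ p_1\circ\dots\circ p_k$ is reduced.
\end{lem}
\begin{proof}
Write $x=x'\circ x[v]$. The expression $x[v]\circ p_1\circ\dots\circ p_k$ is
reduced and has $v$ as its only initial vertex. Since $v\notin\Fin(x')$, we can
apply (A).
\end{proof}

\section{Polygraph products}\label{sec:pp}

An element $s$ of a monoid is a \textit{right unit} if $st=1$ for some $t$, and
\textit{left units} are defined dually. For each $v\in V$, let $S_v$ be a monoid
with a zero $0_v\neq1$, and let
$$T=\G_{v\in V}S_v$$
be their graph product as monoids, so that $0_v$ is a syllable like any other.
An \textit{obstruction} in $t\in T$ is a pair of syllables $p\prec q$ such that
$p$ is not a left unit and $q$ is not a right unit of its component. We call $t$
\textit{admissible} if it has no obstruction and no zero syllable, and write $I$
for the set of elements which are not admissible.

\begin{lem}\label{persist}
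Let $p\prec q$ be an obstruction in $t$, with $p\in S_v$ and $q\in S_w$. Then
every element of $TtT$ has an obstruction $p'\prec q'$ with $p'\in S_vp$ and
$q'\in qS_w$, such that the syllables strictly between $p'$ and $q'$ are the same,
and in the same order, as those between $p$ and $q$. Moreover, $I$ is an ideal
of $T$.
\end{lem}
\begin{proof}
By symmetry and induction, it is enough to consider $tm$ with $m$ in a
component. By (C), only a maximal syllable is affected, so the only member of the
interval from $p$ to $q$ which can change is $q$. If it does, it becomes $qm$,
which is not a right unit and in particular is not $1$. This proves the first
assertion. A zero syllable also survives multiplication, so $I$ is an ideal.
\end{proof}

The \textit{polygraph product} of the $S_v$ is the Rees quotient
$$P=P_\G(S_v)=T/I.$$
We identify its non-zero elements with the admissible elements of $T$. A single
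non-zero syllable is admissible, so each $S_v$ embeds in $P$ as a monoid with
zero.

From now on the $S_v$ are inverse monoids, unless we say otherwise. Let $C_v$ be
the monoid of right units of $S_v$, let $G_v$ be its group of units, and let
$E_v$ be its set of idempotents other than $0_v$ and $1$. Recall that $s$ is a
right unit if and only if $ss^{-1}=1$, so that left and right units are maximal
in the natural partial order. By Theorem~\ref{green}, the $C_v$ generate a copy
of $C=\G_{v\in V}C_v$ in $T$. Inversion in the components extends to an
involution $t\mapsto t^{-1}$ of $T$ which reverses products and preserves $I$.
We have $cc^{-1}=1$ for all $c\in C$.

A \textit{bridge} is an element of $T$ with a reduced expression
$$e\circ g_1\circ\dots\circ g_m\circ f\qquad(m\geq0)$$
in which $e\in E_v$ and $f\in E_w$ for some $v,w\in V$, the $g_i$ are units,
$e$ is the least syllable and $f$ is the greatest. The last two conditions say
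that the vertex of each syllable but the first is non-adjacent to an earlier
one, and that of each syllable but the last is non-adjacent to a later one. We
call $e$ and $f$ the \textit{ends} and $g_1\cdots g_m$ the \textit{middle} of the
bridge.

Take presentations $\langle Z_v\mid R_v\rangle$ of the $S_v$ as monoids with
zero, and let $Z$ and $R$ be the disjoint unions of the $Z_v$ and of the $R_v$.
Let $\Com$ consist of the relations $zz'=z'z$ with $z\in Z_u$, $z'\in Z_v$ and
$u,v$ adjacent. Let $\Br$ consist of one relation $\beta=0$ for each bridge
$\beta$, every syllable being written as a word over the appropriate $Z_v$.

\begin{prop}\label{presentation}
The ideal $I$ is generated by the elements $0_v$ and the bridges. Hence $P$ has
the presentation $\langle Z\mid R\cup\Com\cup\Br\rangle$ as a monoid with zero.
\end{prop}
\begin{proof}
The ends of a bridge form an obstruction. Conversely, let $t\in I$ have no zero
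syllable, and choose an obstruction $p\prec q$ with as few syllables between $p$
and $q$ as possible. If $p\prec r\prec q$, then neither $p\prec r$ nor $r\prec q$
is an obstruction, so $r$ is a unit. Shuffle so that the interval from $p$ to $q$
appears as a factor $p\circ g\circ q$. Then
$\beta=(p^{-1}p)\circ g\circ(qq^{-1})$ is a bridge and $pgq=p\beta q$, so
$t\in T\beta T$.

The second assertion follows because $\langle Z\mid R\cup\Com\rangle$ presents
the Rees quotient of $T$ by the ideal generated by the $0_v$.
\end{proof}

The next factorisation replaces the form $a^{-1}b$ of \cite[Lemma~2.9]{fk}. It is
analogous to the use of creation, diagonal and annihilation operators for graph
products of operator algebras (see \cite{klisse}).

\begin{lem}\label{standard}
Every admissible element $t$ can be written as $a^{-1}\circ s\circ b$ where, for
some clique $K$,
\begin{enumerate}
\item $s=\prod_{v\in K}s_v$, and each $s_v\in S_v$ is neither zero nor a right
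unit;
\item $a,b\in C$, with $\In(a)\cap\st(K)=\emptyset$ and $\In(b)\cap K=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ consist of the syllables of $t$ which are not right units, together with
all syllables preceding them. The maximal members of $D$ are not right units,
and their vertices form a clique $K$. Let $s$ be their product. Since $t$ has no
obstruction, the other members of $D$ are left units, and their product is
$a^{-1}$ for some $a\in C$. The syllables outside $D$ give an element $b\in C$,
and $t=a^{-1}\circ s\circ b$. A maximal syllable of $a^{-1}$ is covered by a
syllable of $s$, so its vertex is outside $\st(K)$. Finally,
$\Fin(a^{-1}\circ s)=K$, so $\In(b)\cap K=\emptyset$ by (A).
\end{proof}

\begin{thm}\label{inverse}
A polygraph product of inverse monoids with zero is an inverse monoid, in which
the inverse of $t$ is $t^{-1}$.
\end{thm}
\begin{proof}
Let $t=a^{-1}\circ s\circ b$ be as in Lemma~\ref{standard}, and put $f=ss^{-1}$.
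Then
\begin{equation}\label{projection}
tt^{-1}=a^{-1}\circ f\circ a.
\end{equation}
Here the syllables of $f$ lie in the sets $E_v$ for $v\in K$, each syllable of
$a^{-1}$ precedes one of them, and each syllable of $a$ follows one of them.
Since $aa^{-1}=1$ we have $tt^{-1}t=t$, so $P$ is regular. It remains to show that
idempotents commute. Call the elements $tt^{-1}$ \textit{projections}.

We first show that $e\in E_v$ commutes with each projection
$q=a^{-1}\circ f\circ a$. As $eq=(qe)^{-1}$, this is clear if $qe=0$ or $qe=q$.
Otherwise $q[v]e<q[v]$, so $q[v]e$ is a maximal syllable of $qe$ which is not a
right unit. Since $qe$ is admissible, this syllable follows no syllable of $f$.
If $q[v]=1$, it therefore follows no syllable of $a$ either. If $q[v]\neq1$, then
$q[v]$ can belong to neither $a^{-1}$ nor $a$, so it is a syllable of $f$ which is
maximal in $q$. In both cases $K\sub\st(v)$ and $a\in C_{\lk(v)}$. Thus $e$
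commutes with $a^{-1}$, $f$ and $a$, and so with $q$.

Next we show, by induction on $|t|$, that $p=tt^{-1}$ commutes with every
projection $q$. If $t\neq1$, write $t=z\circ t'$ with $z$ a syllable, and put
$p'=t't'^{-1}$. We know that $zz^{-1}$ commutes with $q$, and that $p'$ commutes
with the projection $z^{-1}qz$. Hence
$$pq=zp'z^{-1}q=zp'(z^{-1}qz)z^{-1}=z(z^{-1}qz)p'z^{-1}=qzp'z^{-1}=qp.$$

Finally, if $t$ is idempotent then so is $t^{-1}$, and $t=(tt^{-1})(t^{-1}t)$ is a
product of projections. Thus idempotents commute.
\end{proof}

\section{Inverse hulls}\label{sec:ih}

Let $D$ be a right cancellative monoid. The maps $\rho_d\colon x\mapsto xd$ belong
to the symmetric inverse monoid $\II_D$, and the inverse submonoid they generate
is the \textit{inverse hull} $IH(D)$. As in \cite{fk}, we work with
$IH^0(D)=IH(D)\cup\{\emptyset\}$. We write $x\cdot s$ for the image of $x$ under
a partial map $s$.

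The domain of any $s\in IH^0(D)$ is a left ideal, possibly empty, and
$(yx)\cdot s=y(x\cdot s)$ for $x\in\dom s$. Indeed, this holds for the generators
and their inverses and is preserved by composition. Consequently $s$ is a right
unit if and only if $1\in\dom s$, and then $s=\rho_{1\cdot s}$. We may therefore
identify $D$ with the monoid of right units of $IH^0(D)$.

\subsection{The main theorem}
Let $C_v$ $(v\in V)$ be any right cancellative monoids, put $S_v=IH^0(C_v)$, and
keep the notation of Section~\ref{sec:pp}. The graph product $C$ of the $C_v$ is
right cancellative \cite[Theorem~1.5]{fk}.

By (B), $C$ is the disjoint union of the sets $x'C_v$ with $v\notin\Fin(x')$, each
of which is a copy of $C_v$. So $S_v$ acts on $C$ by partial permutations
according to the rule
$$(x'z)\cdot s=x'(z\cdot s)\qquad(v\notin\Fin(x'),\ z\in\dom s).$$
If $u$ and $v$ are adjacent, then (B) for the clique $\{u,v\}$ shows that $S_u$
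and $S_v$ act on separate coordinates, so their actions commute. We obtain a
homomorphism $\pi\colon T\to\II_C$. It sends $0_v$ to $\emptyset$, and for
$c\in C_v$ it sends $c$ and $c^{-1}$ to the translation $\rho_c$ of $C$ and its
inverse. Hence its image is $IH^0(C)$.

The next lemma recovers an element from the shortest members of its domain. A
similar length argument is used for principal left ideals in
\cite[Section~3]{yg2}.

\begin{lem}\label{faithful}
If $t$ is admissible, then $t\pi\neq\emptyset$. Distinct admissible elements have
distinct images under $\pi$.
\end{lem}
\begin{proof}
Write $t=a^{-1}\circ s\circ b$ as in Lemma~\ref{standard}, and put
$X=\prod_{v\in K}\dom s_v\sub C_K$. (If $K$ is empty, then $X=\{1\}$ and $a=1$.)
Each $\dom s_v$ is non-empty and does not contain $1$. By (B),
$$\dom(t\pi)=\{\,yxa: x\in X,\ y\in C,\ \Fin(y)\cap K=\emptyset\,\},$$
and this set is not empty. Since $\In(a)\cap\st(K)=\emptyset$, for every $x\in X$
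the product $x\circ a$ is reduced and its minimal syllables are precisely those
of $x$. By (A), then, $y\circ x\circ a$ is reduced, of length $|y|+|K|+|a|$.

It follows that $Xa$ is the set of shortest elements of $\dom(t\pi)$. Separating
the minimal syllables of these elements from the rest, we see that $t\pi$
determines $K$, $X$ and $a$. For $x\in X$, the image of $xa$ is $(x\cdot s)b$, where
$x\cdot s\in C_K$ and $\In(b)\cap K=\emptyset$. By the dual of (B), this image
determines $b$ and $x\cdot s$. Hence $t\pi$ determines each of the partial maps
$s_v$, and so it determines $t$.
\end{proof}

\begin{thm}\label{main}
For any graph $\G$ and any right cancellative monoids $C_v$,
$$IH^0(\G_{v\in V}C_v)\;\cong\;P_\G\bigl(IH^0(C_v)\bigr).$$
More precisely, a reduced expression over the monoids $IH^0(C_v)$ defines a
non-empty map if and only if it is admissible, and two admissible expressions
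define the same map if and only if they differ by shuffles. As a monoid with
zero, $IH^0(\G_{v\in V}C_v)$ has the presentation
$\langle Z\mid R\cup\Com\cup\Br\rangle$.
\end{thm}
\begin{proof}
Let $e\circ g\circ f$ be a bridge with $e\in E_v$ and $f\in E_w$, and let
$x\in\dom(e\pi)$. Then $x[v]\neq1$, so $x\circ g\circ f$ is reduced in $T$ by
Lemma~\ref{append}. Thus $(xg)[w]=1$, and $xg\notin\dom(f\pi)$. So $\pi$ sends every
bridge to $\emptyset$, and by Proposition~\ref{presentation} it induces a
surjective homomorphism $P\to IH^0(C)$. This is injective by
Lemma~\ref{faithful}. The other assertions follow from Theorem~\ref{green} and
Proposition~\ref{presentation}.
\end{proof}

Reducing an expression, testing it for admissibility and comparing it with
another require only tests of equality in the components. So we have the
following.

\begin{cor}
Suppose that $V$ is finite and each $IH^0(C_v)$ is finitely generated. Then
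$IH^0(C)$ has solvable word problem if and only if every $IH^0(C_v)$ does.
\end{cor}

\subsection{Comparison with the left LCM case}
In \cite{fk}, each $C_v$ is a left LCM monoid, generated by a set $X_v$ of
non-units together with a symmetric generating set $Y_v$ of $G_v$, and
$Z_v=X_v\cup X_v^{-1}\cup Y_v$. The place of $\Br$ is taken by the set $N$ of
relations
$$x\,y_1\cdots y_m\,x'^{-1}=0\qquad
\Bigl(x\in X_v,\ x'\in X_w,\ w\notin\st(v),\ m\geq0,\
y_i\in\bigcup_{u\in V}Y_u\Bigr).$$
It is asserted in \cite[Theorem~2.13]{fk} that these relations always suffice.
They do so exactly in the following case.

\begin{prop}\label{comparison}
Let the $C_v$ be left LCM monoids. The relations $R\cup\Com\cup N$ are defining
relations for $IH^0(C)$ on the generators $Z$ if and only if $G_u$ is trivial
whenever $u\notin\st(v)$ for some $v$ such that $C_v$ is not a group.
\end{prop}
\begin{proof}
Consider a word $xgx'^{-1}$ from $N$, where $g=y_1\cdots y_m$. By (C), the element
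$xg$ has one syllable in $xG_v$, which is not a left unit, and its other
syllables are units. The final $w$-component of $xgx'^{-1}$ thus lies in
$G_wx'^{-1}$ and is not a right unit. These two syllables form an obstruction with
distinct vertices $v,w$. In particular, the relations in $N$ hold in $IH^0(C)$.

Suppose that $C_v$ is not a group, $u\notin\st(v)$ and $1\neq h\in G_u$. Choose
$e\in E_v$. The only obstruction in the bridge $e\circ h\circ e$ has both its
syllables at $v$. By Lemma~\ref{persist}, this bridge is not in the ideal of $T$
generated by the zeros and the words from $N$. So $ehe=0$ is not a consequence of
$R\cup\Com\cup N$.

Conversely, if the condition holds, every bridge has the form $e\circ f$ with
$e\in E_v$, $f\in E_w$ and $w\notin\st(v)$. In the inverse hull of a left LCM
monoid, non-empty domains are principal left ideals \cite[Proposition~2.4]{fk}.
Hence $e=c^{-1}c$ and $f=d^{-1}d$ for non-units $c\in C_v$ and $d\in C_w$. Written
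in the generators, $cd^{-1}$ has a word from $N$ as a factor, so $ef=0$ is a
consequence of $R\cup N$.
\end{proof}

For example, let $C=\langle x,y\mid y^2=1\rangle$. Here $N$ is empty, but
$Cxy\cap Cx=\emptyset$, so that $xyx^{-1}=0$ in $IH^0(C)$. Theorem~\ref{main} gives
$$IH^0(C)=\langle x,x^{-1},y\mid xx^{-1}=1,\ y^2=1,\ xyx^{-1}=0\rangle.$$

Without the LCM condition, $N$ can be inadequate even when all units are
trivial. Let every $C_v$ be the additive monoid $D=\{0,2,3,4,\dots\}$. The map
$\rho_3\rho_2^{-1}$ has domain $D\setminus\{0\}$, so the identity map $e_v$ on this
set is the greatest member of $E_v$. Thus $\Br$ is equivalent to the relations
$e_ve_w=0$ for $w\notin\st(v)$. By Lemma~\ref{persist} these do not follow from
$R\cup\Com\cup N$, since no proper principal ideal of $D$ contains
$D\setminus\{0\}$.

\section{Finite presentability}\label{sec:fp}

We return to arbitrary inverse monoids with zero $S_v$. A component equal to
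$\{0,1\}$ may be deleted without changing $P$, so in this section we assume that
each $S_v$ has more than two elements. Put
$$U=\{v\in V:G_v\neq\{1\}\},\qquad B=\{v\in V:E_v\neq\emptyset\}.$$
If $v\notin B$, every non-zero element of $S_v$ is a unit, so $V=U\cup B$. When
$S_v=IH^0(C_v)$, we have $v\in B$ if and only if $C_v$ is not a group.

We treat presentations of monoids with zero and of inverse monoids with zero
together, the changes for the second case being given in square brackets. Since
$P$ is inverse, Proposition~\ref{presentation} also gives a presentation of $P$ as
an inverse monoid with zero from such presentations of the $S_v$, provided that we
take the $Z_v$ to be closed under inversion. Call a set $\BB$ of bridges
\textit{sufficient} if every homomorphism from $T$ to a monoid [an inverse monoid]
with zero which sends the $0_v$ and the members of $\BB$ to zero sends all bridges
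to zero.

\begin{lem}\label{reduction}
The monoid $P$ is finitely presented if and only if $V$ is finite, every $S_v$ is
finitely presented, and some finite set of bridges is sufficient.
\end{lem}
\begin{proof}
If the three conditions hold, Proposition~\ref{presentation} yields a finite
presentation. Suppose conversely that $P$ is finitely presented. Take a finite set
of non-zero generators closed under inversion, and let $Z_v$ be the set of their
syllables at $v$. A non-zero element of $S_v$ is a product of these generators in
$P$, and hence in $T$. Applying the retraction $T\to S_v$, we see that $Z_v$
generates $S_v$ as a monoid with zero. In particular no $Z_v$ is empty, so $V$ is
finite.

Let $R_v$ consist of all the relations of $S_v$ over $Z_v$. As $Z$ is finite, $P$ is
defined by $\Com$, finite subsets $R_v'$ of the $R_v$, and the relations from $\Br$
for a finite set $\BB$ of bridges. This set $\BB$ is sufficient.

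Let $S_v'$ be the monoid [inverse monoid] with zero presented by
$\langle Z_v\mid R'_v\rangle$, and let $P'=P_\G(S_v')$. Recall that the definition
of $P'$ does not require the $S_v'$ to be inverse [and that $P'$ is inverse when
they are]. Each $S'_v$ maps onto $S_v$. So the words chosen for the syllables of a
bridge represent non-identity elements of the $S_v'$, of which the first is not a
left unit and the last is not a right unit. Their product therefore has an
obstruction, and is zero in $P'$. Thus $P'$ satisfies the defining relations of
$P$, and hence all of $R_v$. Since $S_v'$ embeds in $P'$, it also satisfies $R_v$,
and so $S_v\cong S_v'$ is finitely presented.
\end{proof}

For monoids, Lemma~\ref{persist} tells us when the vanishing of one bridge follows
from that of others. For inverse monoids there are further consequences, and we
control them by constructing an action. It is obtained by twisting a natural
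action along one coset; in the geometric language of \cite{genevois}, this coset
is the carrier of a hyperplane.

\begin{lem}\label{twist}
Let $\beta=e\circ g\circ f$ be a bridge. There is an action of $T$ by partial
permutations in which each $0_u$ acts as the empty map, $\beta$ does not, and the
following holds. If a bridge $\gamma$ acts as a non-empty map, then some reduced
expression for $\gamma$ or $\gamma^{-1}$ has a factor $r\circ g\circ r'$, where $r$
and $r'$ are syllables with $e\leq r$ and $f\leq r'$ in their respective
components.
\end{lem}
\begin{proof}
For each vertex $u$, choose any group $A_u$ with underlying set
$S_u\setminus\{0_u\}$ and identity $1$. Let $A$ be the graph product of these
groups, with multiplication denoted by $*$. By Theorem~\ref{green} we may identify
$A$, as a set, with the set of elements of $T$ having no zero syllable.

Let $w$ be the vertex of $f$, and put $y=e\circ g$ and $H=y*A_{\st(w)}$. Since $f$
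is the greatest syllable of $\beta$, we have $\Fin(y)\cap\st(w)=\emptyset$, so the
members of $H$ are the elements $y\circ n$ with $n\in A_{\st(w)}$. Define the
\textit{$u$-state} of $x\in A$ to be $x[u]$, with one exception: when $u=w$ and
$x\in H$, it is the image of $x[w]$ under the transposition which interchanges $1$
and $f$.

The $u$-state maps each coset $x*A_u$ bijectively onto $S_u\setminus\{0_u\}$, and we
use it to transfer the Wagner--Preston action to this coset. That is, if $x$ has
$u$-state $\lambda$ and $s\in S_u$, then $x\cdot s$ is defined when
$\lambda ss^{-1}=\lambda$, and is the member of $x*A_u$ with $u$-state $\lambda s$.
If $u'$ is adjacent to $u$, the $u$-state is constant on each coset $x*A_{u'}$.
Hence the actions of $S_u$ and $S_{u'}$ commute, and we have an action of $T$ in
which every $0_u$ acts as the empty map.

The element $e$ fixes the point $e$. Points shorter than $y$ are not in $H$, so
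applying the syllables of $g$ in turn simply appends them, and takes us to $y$.
The $w$-state of $y$ is $f$. Thus $\beta$ is defined at the point $e$.

Now let a bridge $\gamma$ be defined at a point $x_0$. Each syllable $r$ of $\gamma$
is applied to a point having some state $\lambda$ at the vertex of $r$, and
$\lambda$ is unaffected by shuffling $\gamma$. Call $r$ \textit{idle} if it fixes
this point, that is, if $\lambda r=\lambda$. In this case
$\lambda^{-1}\lambda\leq r$, so $\lambda$ is not a unit. The ends of $\gamma$ are
idle. Choose a syllable $r'$ which is minimal among the idle syllables other than
the first, and shuffle $r'$ and its predecessors to the front. We obtain a prefix
$$\delta=r\circ h_1\circ\dots\circ h_k\circ r'\qquad(k\geq0)$$
in which $r$ is least, $r'$ is greatest, both are idle, and the $h_i$ are units
which are not idle. Let its vertices be $u_0,\dots,u_{k+1}$, and put
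$x_i=x_{i-1}\cdot h_i$. Then $x_i=x_{i-1}*a_i$ with $1\neq a_i\in A_{u_i}$.

If $x_0[u_0]\neq1$, then $x_0\circ a_1\circ\dots\circ a_k\circ r'$ is reduced by
Lemma~\ref{append}, so $x_k[u_{k+1}]=1$. If $x_0[u_0]=1$, replace $\delta$ by the
factor $\delta^{-1}$ of $\gamma^{-1}$, which has the same properties starting from
$x_k$. So we may assume that $x_k[u_{k+1}]=1$. As $r'$ is idle, it is not applied at
state $1$, and we must be in the exceptional case. Thus $u_{k+1}=w$, we have
$x_k=y\circ n$ with $n\in A_{\lk(w)}$, and the state is $f$. Hence $f\leq r'$.

Since $r'$ covers the syllable just before it, $u_k\notin\st(w)$. If $i\leq k$ and
$u_i=w$, then $i<k$ and $a_{i+1}\circ\dots\circ a_k\notin A_{\st(w)}$, so
$x_i\notin H$. The exceptional case therefore does not arise for any of
$r,h_1,\dots,h_k$. In particular, $r$ is applied at the state $\lambda=x_0[u_0]$,
which is not a unit. By Lemma~\ref{append} and induction, each $h_i$ is applied at
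state $1$ and $x_i=x_{i-1}\circ h_i$. Consequently
$$x_0\circ h_1\circ\dots\circ h_k\circ f=e\circ g\circ n\circ f.$$
On the left, $\lambda$ is a maximal syllable of $x_0$ which precedes $f$, and the
syllables strictly between $\lambda$ and $f$ are the $h_i$. On the right, the
syllables preceding $f$ are those of $e\circ g$, and the only non-unit among them
is $e$. Hence $\lambda=e$, so that $e\leq r$, and $h_1\cdots h_k=g$.
\end{proof}

\begin{thm}\label{finite}
The polygraph product $P$ is finitely presented as a monoid \textup{[}as an
inverse monoid\textup{]} with zero if and only if the following conditions hold.
\begin{enumerate}
\item The set $V$ is finite, and each $S_v$ is finitely presented in the same
sense.
\item If $v\in B$ and $u\in U\setminus\st(v)$, then $G_u$ is finite and
$U\sub\st(u)$.
\item If $v\in B$ and $\st(v)\neq V$, then there is a finite subset $F_v$ of $E_v$
\textup{[}of $S_v\setminus\{1\}$\textup{]} such that every member of $E_v$ lies
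beneath a member of $F_v$.
\end{enumerate}
In particular, with $S_v=IH^0(C_v)$, these conditions characterise the graph
products $C$ of non-trivial right cancellative monoids for which $IH^0(C)$ is
finitely presented.
\end{thm}
\begin{proof}
By Lemma~\ref{reduction}, we may assume (1) and must show that (2) and (3) together
are equivalent to the existence of a finite sufficient set of bridges.

Let $\BB$ be such a set, and let $\beta=e\circ g\circ f$ be any bridge. In the monoid
case, factoring $T$ by the ideal generated by $\BB$ and the zeros shows that
$\beta\in T\gamma T$ for some $\gamma\in\BB$. By Lemma~\ref{persist},
$\gamma=e'\circ g\circ f'$ with $e\leq e'$ and $f\leq f'$. In the inverse case, some
$\gamma\in\BB$ must act as a non-empty map in the action of Lemma~\ref{twist}. In
either case we conclude that only finitely many elements are middles of bridges,
and that there is a finite set of non-identity idempotents [non-identity
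elements] of the components such that the first syllable of every bridge lies
beneath one of them.

Let $e\in E_v$ and $u\notin\st(v)$. If $u\in U$, then $e\circ h\circ e$ is a bridge
for each $h\in G_u\setminus\{1\}$, so $G_u$ is finite. If there were also a
non-identity unit $h'$ at a vertex outside $\st(u)$, then
$e\circ(h\circ h')^n\circ h\circ e$ would be a bridge for all $n$, which is
impossible. This proves (2). If $u\notin U$, then $e\circ f$ is a bridge for any
$f\in E_u$. Thus in both cases every $e\in E_v$ begins a bridge, and (3) follows.

Conversely, assume (2) and (3). Let $e\circ g\circ f$ be a bridge with $e\in E_v$,
$f\in E_w$ and $g\neq1$, and let $h$ be a minimal syllable of $g$, with vertex $u$.
Then $u\in U\setminus\st(v)$, so $G_u$ is finite and $U\sub\st(u)$. Hence no syllable
of $g$ covers $h$. So $f$ covers $h$, and $v,w\notin\st(u)$, which gives
$v,w\notin U$. It also follows that all the syllables of $g$ are minimal in $g$, so
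that they lie in finite groups at distinct vertices. Thus there are finitely many
middles, and a bridge with an end at a vertex of $U$ has middle $1$.

In the inverse case, an idempotent beneath $s$ is also beneath $ss^{-1}$ and
$s^{-1}s$, so we may assume that $F_v\sub E_v\cup(G_v\setminus\{1\})$. Let $\BB$ be
the finite set of bridges with both ends in the sets $F_v$, and consider a
homomorphism sending $\BB$ and the zeros to zero. If $e\leq e'$ and $f\leq f'$ for
idempotents $e'\in F_v$ and $f'\in F_w$, then the bridge $egf=e(e'gf')f$ is sent to
zero. This accounts for all bridges in the monoid case, and for those with
$v,w\notin U$ in the inverse case.

Up to inversion, there remain the bridges $e\circ f$ with $v\in U$. By (2),
$U\sub\st(v)$, so $w\notin U$. If $e$ lies beneath an idempotent of $F_v$, we argue
as before. Otherwise $e=eh$ for some $h\in G_v\setminus\{1\}$. The bridge
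$f\circ h\circ f$ is already known to be sent to zero. Calculating in the image,
where idempotents commute, we get
$$ef=fef=fehf=e(fhf)=0.$$
Thus $\BB$ is sufficient. The last assertion follows from Theorem~\ref{main}.
\end{proof}

The bicyclic monoid is finitely presented and has a greatest non-identity
idempotent, which gives the following special case.

\begin{cor}
Let $G$ be a group. Then $IH^0(\mathbb{N}*G)$ is finitely presented, in either
sense, if and only if $G$ is finite.
\end{cor}

\section{$F^*$-inverse polygraph products}\label{sec:order}

An inverse monoid $S$ with zero is \textit{$E^*$-unitary} if every element above a
non-zero idempotent is idempotent. It is \textit{strongly $E^*$-unitary} if there
is a map $\theta$ from $S\setminus\{0\}$ to a group such that
$(st)\theta=(s\theta)(t\theta)$ whenever $st\neq0$, and only idempotents are sent to
$1$. It is \textit{$F^*$-inverse} if, for each $s\neq0$, there is a greatest
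element $s^\sharp$ above $s$. Finally, it is \textit{$0$-bisimple} precisely when
each non-zero element is a left unit times a right unit.

We first describe the natural partial order of $P$. To \textit{raise} a non-zero
element is to replace one syllable in a reduced expression by a strictly larger
element of the same component. The new expression is reduced unless that element
is $1$.

\begin{lem}\label{order}
For non-zero $t,t'\in P$, we have $t\leq t'$ if and only if $t'$ is obtained from $t$
by a finite sequence of raisings.
\end{lem}
\begin{proof}
Raising moves upwards, because the order is compatible with multiplication.
Conversely, if $t\leq t'$, then $t=a^{-1}fat'$ by \eqref{projection}. Delete the
syllables of $f$ one at a time. Then, writing $a=a_1\circ\dots\circ a_n$, delete
$a_1^{-1}a_1,\dots,a_n^{-1}a_n$ in turn from the centre of $a^{-1}a$. This leads from
$t$ to $t'$ by steps from $xey$ to $xy$, where $e$ is an idempotent of some $S_v$ and
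$xey\neq0$. It is enough to treat one such step.

Write $x=x'np$ with $n\in T_{\lk(v)}$, $p\in S_v$ and $\Fin(x')\cap\st(v)=\emptyset$.
Write $ny=qy'$ with $q\in S_v$ and $v\notin\In(y')$. Then
$$xey=x'(peq)y'\quad\text{and}\quad xy=x'(pq)y'.$$
If these differ, then $peq<pq$, so $peq\neq1$. Now $x'\circ(peq)$ has $v$ as its only
final vertex, so $x'\circ(peq)\circ y'$ is reduced by (A), and the step is a
raising.
\end{proof}

\begin{thm}\label{properties}
A polygraph product of inverse monoids with zero is $0$-bisimple
\textup{(}respectively $E^*$-unitary, strongly $E^*$-unitary,
$F^*$-inverse\textup{)} if and only if every component is.
\end{thm}
\begin{proof}
By Lemma~\ref{order}, an element of $P$ above a non-zero element of $S_v$ lies in
$S_v$, so the last three properties pass from $P$ to $S_v$. So does the first:
equations between non-zero products in $P$ hold in $T$, and we may apply the
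retraction $T\to S_v$. We take the converses in turn.

If the $S_v$ are $0$-bisimple, then in Lemma~\ref{standard} we can write $s=c^{-1}d$
with $c,d\in C_K$. Then $t=(ca)^{-1}(db)$, as required.

Let the $S_v$ be $E^*$-unitary. A non-zero idempotent of $P$ has the form
\eqref{projection}, and only the syllables of $f$ can be raised. They remain
idempotent, so the result of a raising is again idempotent. Now apply
Lemma~\ref{order}.

Let the $S_v$ be strongly $E^*$-unitary, with maps $\theta_v$ into groups $H_v$.
Applying these to the syllables of a reduced expression defines a map
$\theta\colon P\setminus\{0\}\to\G_{v\in V}H_v$. If $tt'\neq0$, no zero syllable can
appear while this product is being reduced, so $(tt')\theta=(t\theta)(t'\theta)$.
Suppose that $t\theta=1$ and $t\neq1$. By Theorem~\ref{green}, some syllable of $t$ is
sent to $1$, and is therefore idempotent. Deleting it gives a shorter element
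$t'\geq t$ with $t'\theta=1$. By induction $t'$ is idempotent, and hence so is $t$.

Finally, let the $S_v$ be $F^*$-inverse. We show by induction on $n$ that there is a
greatest element above each non-zero $t=s_1\circ\dots\circ s_n$. Put
$J=\{j:s_j^\sharp=1\}$. If $J$ is empty, no sequence of raisings turns a syllable
into $1$, and by Lemma~\ref{order} the required element is
$s_1^\sharp\circ\dots\circ s_n^\sharp$.

Otherwise, for $j\in J$ let $t_j\geq t$ be obtained by deleting $s_j$. By induction
$t_j^\sharp$ exists. For $i,j\in J$, deleting both $s_i$ and $s_j$ gives a common upper
bound of $t_i$ and $t_j$, so $t_i^\sharp=t_j^\sharp$. Call this element $\mu$. Given
$t'\geq t$, take a sequence of raisings from $t$ to $t'$. If no syllable becomes $1$,
extend the sequence by raising to $1$ the syllable at a position in $J$. The first
syllable to become $1$ has position $j\in J$, and from that stage on all terms of the
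sequence lie above $t_j$, hence beneath $\mu$. Thus $t'\leq\mu$, and $\mu$ is the
greatest element above $t$.
\end{proof}

Combining this with Theorem~\ref{main} gives our last result. Its $0$-bisimple case
recovers \cite[Theorem~2.6]{fk}, and its strongly $E^*$-unitary case corresponds to
the result on embedding in groups in \cite[Corollary~1.8]{fk}.

\begin{cor}
Let $C$ be a graph product of right cancellative monoids $C_v$. Then $IH^0(C)$ is
$0$-bisimple \textup{(}respectively $E^*$-unitary, strongly $E^*$-unitary,
$F^*$-inverse\textup{)} if and only if every $IH^0(C_v)$ is.
\end{cor}

\end{document}
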